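\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\P{\mathbb P}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[]{Linear Stochastic Flows: a Short Construction and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We ask when the equation
$$
\d X=AX\d t+\sum_k B_kX\d W_k,\qquad \sum_k\|B_k\|<+\infty,
$$
defines a stochastic flow on a Hilbert space. For bounded $A$ we give a short proof of the theorems of Goldys and Peszat on the existence, regularity and invertibility of the flow, with a better moment estimate. The idea is to solve a single equation in an auxiliary Hilbert space and to map its solution linearly into the space of bounded operators. Their main theorem, which allows any generator $A$ of a $C_0$-semigroup, is false as stated: we give a counterexample with one Wiener process. Our method shows that the theorem is true for analytic semigroups.
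\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $H$ be a real separable Hilbert space. We are concerned with the equation
\begin{equation}\label{E11}
\d X=AX\d t+\sum_{k\ge1}B_kX\d W_k,\qquad t\ge s,\quad X(s)=x.
\end{equation}
Here $A$ generates a $C_0$-semigroup $S(t)=\e^{tA}$ on $H$, and the $B_k$ are bounded operators with $\sum_k\|B_k\|<+\infty$. The $W_k$ are independent standard Wiener processes on a complete probability space $(\Omega,\mathfrak F,\P)$, and $(\mathfrak F_t)$ is their augmented filtration. Solutions are mild: $X^x_s$ is the continuous adapted process for which
$$
X^x_s(t)=S(t-s)x+\sum_{k\ge1}\int_s^tS(t-r)B_kX^x_s(r)\d W_k(r),\qquad t\ge s.
$$

We write $L(H,H)$ for the space of bounded operators on $H$ and $\|\cdot\|$ for the operator norm. We put $\Delta:=\{(s,t)\colon 0\le s\le t<+\infty\}$ and $\Delta_T:=\Delta\cap[0,T]^2$. The following notion is the one used in \cite{GP}.

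\begin{definition}\label{D11}
A \emph{stochastic flow} defined by \eqref{E11} is a map $\mathcal X\colon\Delta\times\Omega\to L(H,H)$ with the following properties:
\begin{itemize}
\item[(i)] given $s$ and $x$, almost all paths of $t\mapsto\mathcal X(s,t)x$ are continuous;
\item[(ii)] given $s$ and $x$, almost surely $\mathcal X(s,t)x=X^x_s(t)$ for all $t\ge s$;
\item[(iii)] $\mathcal X(t,r;\omega)\mathcal X(s,t;\omega)=\mathcal X(s,r;\omega)$ whenever $s\le t\le r$, for every $\omega\in\Omega$.
\end{itemize}
\end{definition}

\begin{remark}\label{R12}
Let $\Phi(t)$, $t\ge s$, be an adapted $L(H,H)$-valued process with strongly continuous, hence locally bounded, paths. If $\Phi(\cdot)x$ solves the equation on $[s,+\infty)$ for each $x\in H$, then so does $\Phi(\cdot)\xi$ for each $\mathfrak F_s$-measurable $\xi\colon\Omega\to H$. This is clear when $\xi$ takes finitely many values. In general, approximate $\xi$ pointwise by such variables. The integrands then converge locally uniformly, so the stochastic integrals converge in probability.
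\end{remark}

In finite dimensions the flow always exists, see \cite{Kunita}. In infinite dimensions the exceptional set in the construction of $X^x_s$ depends on $x$, and Skorokhod \cite{Skorokhod} showed that this can be a real obstruction. One cannot simply solve \eqref{E11} in $L(H,H)$ with initial value $I$, because the It\^o theory is not available in that space. A known remedy is to work with Hilbert--Schmidt operators \cite{Flandoli,MZZ} or in Schatten classes \cite[Section 5]{GP}, at the price of compactness assumptions.

Goldys and Peszat \cite{GP} state results that require no compactness. (We refer throughout to the arXiv version of May 2021.) Their Theorems 2.1 and 2.2 give a H\"older continuous, invertible flow when $A$ is bounded. The proof expands the solution in iterated integrals and estimates their moments and increments. Their main result, Theorem 2.3, asserts that the flow exists for every generator $A$.

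\emph{The last assertion is false, so it cannot be proved at full strength.} We give a counterexample. We then recover the assertion, with no further condition on $(B_k)$, when $A$ generates an analytic semigroup. Theorems 2.1 and 2.2 of \cite{GP} are proved in full, by a simpler argument.

The argument rests on one observation. There is a Hilbert space $K$ and a bounded linear map $J\colon K\to L(H,H)$ such that $I$ lies in the range of $J$ and left multiplication by each $B_k$ lifts to $K$. The operator equation can thus be solved in $K$ by the textbook existence theorem, and $J$ turns the usual estimates into estimates in the operator norm. No iterated integral has to be estimated, and the dependence on the initial time comes from a product formula.

Several ingredients are borrowed. Our $K$ is the full Fock space with its creation operators, familiar from operator theory \cite{Popescu}. The solution in $K$ is a weighted It\^o signature of the noise. That solutions of linear equations are linear images of the signature is a basic principle of rough path theory \cite{Lyons,CL}; see \cite{AGH} for Volterra equations and \cite{BG} for a pathwise treatment of linear equations in Banach algebras. The formula $U(t)U(s)^{-1}$ for the flow is classical for matrices, and the It\^o computation that identifies the inverse is taken from \cite{GP}. The counterexample uses Skorokhod's mechanism, the unboundedness of an independent Gaussian sequence; compare also the Wiener integral example in \cite[Section 2]{MZZ}.

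The next section begins with the statements. The bounded case is proved in Section \ref{S21}, the counterexample in Section \ref{S22}, and the analytic case in Section \ref{S23}.

\section{Main results}
We first take a bounded drift, that is, the equation
\begin{equation}\label{E21}
\d Y=B_0Y\d t+\sum_{k\ge1}B_kY\d W_k,
\end{equation}
where $B_0,B_1,\ldots\in L(H,H)$ and
\begin{equation}\label{E22}
M:=\sum_{k\ge0}\|B_k\|<+\infty.
\end{equation}

\begin{theorem}\label{T21}
Under \eqref{E22}, equation \eqref{E21} defines a stochastic flow $\mathcal Y$. For all $T>0$ and $q\ge1$,
\begin{equation}\label{E23}
\E\sup_{(s,t)\in\Delta_T}\|\mathcal Y(s,t)\|^q<+\infty,
\end{equation}
and there is a constant $C$ such that
\begin{equation}\label{E24}
\E\|\mathcal Y(s,t)-\mathcal Y(u,v)\|^q\le C\left(|s-u|+|t-v|\right)^{q/2},\qquad (s,t),(u,v)\in\Delta_T.
\end{equation}
The paths of $\mathcal Y$ are H\"older continuous on each $\Delta_T$ in the operator norm, with any exponent $\gamma<1/2$.
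\end{theorem}

For $q=2L$ the exponent in \eqref{E24} is $L$. Hence \eqref{E24} implies both increment estimates of \cite[Theorem 2.1]{GP}, where the exponent is $L-1$.

\begin{theorem}\label{T22}
Under \eqref{E22}, all the operators $\mathcal Y(s,t;\omega)$ are invertible. With $\tilde B:=\sum_{k\ge1}B_k^2$, the family $\left(\mathcal Y(s,t)^{-1}\right)^\star$ is the stochastic flow defined by
\begin{equation}\label{E25}
\d Z=\left(-B_0^\star+\tilde B^\star\right)Z\d t-\sum_{k\ge1}B_k^\star Z\d W_k.
\end{equation}
\end{theorem}

The next theorem contradicts \cite[Theorem 2.3]{GP}, and the one after it is our replacement.

\begin{theorem}\label{T23}
There are a separable Hilbert space $H$, a generator $A$ of a $C_0$-group of isometries on $H$, and an operator $B\in L(H,H)$ such that the equation $\d X=AX\d t+BX\d W$, with one real Wiener process $W$, does not define a stochastic flow.
\end{theorem}

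\begin{theorem}\label{T24}
Let $\sum_{k\ge1}\|B_k\|<+\infty$, and let $A$ generate an analytic $C_0$-semigroup. Then \eqref{E11} defines a stochastic flow $\mathcal X$. The map $(s,t)\mapsto\mathcal X(s,t)-S(t-s)$ is continuous on $\Delta$ in the operator norm, and $\mathcal X$ satisfies \eqref{E23}.
\end{theorem}

Besides the It\^o formula, we use three textbook facts about a separable Hilbert space $K$. Below, $q\ge2$ and $\|\xi\|_{L^q}:=(\E|\xi|_K^q)^{1/q}$. The letter $C$ denotes constants that may change from line to line.
\begin{itemize}
\item[(a)] \emph{Well-posedness} \cite[Theorem 7.4]{DZ}. Let $G$ generate a $C_0$-semigroup on $K$, and let $L_k\in L(K,K)$ satisfy $\sum_{k\ge0}\|L_k\|^2<+\infty$. The equation
$$
\d F=(GF+L_0F)\d t+\sum_{k\ge1}L_kF\d W_k
$$
has a unique continuous mild solution for each $\mathfrak F_s$-measurable value $F(s)$. If $F(s)$ is deterministic, then $\E\sup_{s\le t\le T}|F(t)|_K^q<+\infty$.
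\item[(b)] \emph{The Burkholder inequality} \cite[Chapter 7]{DZ}, combined with that of Minkowski. For predictable $K$-valued processes $\phi_k$,
$$
\Big\|\sum_k\int_s^t\phi_k(r)\d W_k(r)\Big\|_{L^q}^2\le C_q\int_s^t\sum_k\|\phi_k(r)\|_{L^q}^2\d r.
$$
\item[(c)] \emph{The Kolmogorov test} \cite[Theorem 1.4.1]{Kunita}. Let $N$ be a $K$-valued random field on $[0,T]^d$ with $N(0)\in L^q$ and $\|N(a)-N(b)\|_{L^q}\le C|a-b|^\theta$, where $d/q<\theta\le1$. Then $N$ has a version that is H\"older continuous with any exponent below $\theta-d/q$, and $\E\sup_a|N(a)|_K^q<+\infty$.
\end{itemize}

\subsection{Proof of Theorems \ref{T21} and \ref{T22}}\label{S21}

\begin{lemma}\label{L25}
Under \eqref{E22}, there are a separable Hilbert space $K$, a vector $f_0\in K$, a bounded linear map $J\colon K\to L(H,H)$, and operators $L_k\in L(K,K)$ with $\sum_{k\ge0}\|L_k\|^2<+\infty$, such that
$$
Jf_0=I,\qquad J(L_kf)=B_k\,Jf,\qquad f\in K,\ k\ge0.
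$$
\end{lemma}
\begin{proof}
Write $B_k=b_kD_k$, where $b_k:=(2M\|B_k\|)^{1/2}$ and $D_k:=0$ if $B_k=0$. Then
$$
\sum_kb_k^2=2M^2,\qquad \sum_k\|D_k\|^2\le\frac12.
$$
Let $\Theta$ be the set of finite words $\alpha=\alpha_1\ldots\alpha_n$ in the letters $0,1,2,\ldots$, including the empty word. Put $D^\alpha:=D_{\alpha_1}\cdots D_{\alpha_n}$ and $D^\emptyset:=I$, so that $\sum_\alpha\|D^\alpha\|^2\le\sum_{n\ge0}2^{-n}=2$. Take $K:=\ell^2(\Theta)$ with its canonical basis $(e_\alpha)$, and define
$$
f_0:=e_\emptyset,\qquad Je_\alpha:=D^\alpha,\qquad L_ke_\alpha:=b_ke_{k\alpha}.
$$
The Schwarz inequality gives $\|J\|\le\sqrt2$. Since $L_k$ is $b_k$ times an isometry, $\|L_k\|=b_k$. Finally, $J(L_ke_\alpha)=b_kD_kD^\alpha=B_kJe_\alpha$.
\end{proof}

\noindent\emph{Step 1: solutions starting at time $0$.} Using (a) with $G=0$, solve in $K$ the equation
\begin{equation}\label{E26}
F(t)=f_0+\int_0^tL_0F(r)\d r+\sum_{k\ge1}\int_0^tL_kF(r)\d W_k(r).
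\end{equation}
By (a) and (b), $\|F(t)-F(v)\|_{L^q}\le C|t-v|^{1/2}$ on $[0,T]$. By (c), almost all paths of $F$ are locally H\"older continuous with any exponent below $1/2$.

Set $U(t):=JF(t)$. As $J$ is bounded, $U$ has the same path regularity in the operator norm, and for all $q\ge1$,
\begin{equation}\label{E27}
\E\sup_{t\le T}\|U(t)\|^q<+\infty,\qquad \E\|U(t)-U(v)\|^q\le C|t-v|^{q/2},\quad t,v\le T.
\end{equation}
For $x\in H$, the map $f\mapsto(Jf)x$ is bounded and linear from $K$ to $H$, so it commutes with the integrals in \eqref{E26}. By the lemma, $U(\cdot)x$ solves \eqref{E21}, and $U(0)=I$.

\medskip
\noindent\emph{Step 2: the inverse.} Since $\|\tilde B\|\le M^2$, Step 1 also applies to \eqref{E25}. Let $V$ be the resulting operator-valued process. For $y,z\in H$, the It\^o formula gives
\begin{align*}
\d\langle Uy,Vz\rangle_H&=\Big(\langle B_0Uy,Vz\rangle_H+\langle Uy,(-B_0^\star+\tilde B^\star)Vz\rangle_H-\sum_{k\ge1}\langle B_kUy,B_k^\star Vz\rangle_H\Big)\d t\\
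&\quad+\sum_{k\ge1}\big(\langle B_kUy,Vz\rangle_H-\langle Uy,B_k^\star Vz\rangle_H\big)\d W_k=0.
\end{align*}
Letting $y,z$ run through a countable dense set, we see that almost surely $V(t)^\star U(t)=I$ for all $t$. On the null set where this identity or the H\"older continuity fails, redefine $U=V=I$.

Now $Q(t):=I-U(t)V(t)^\star$ satisfies $Q(t)^2=Q(t)$, so its norm is either $0$ or at least $1$. This norm is continuous in $t$ and vanishes at $t=0$. Hence $Q\equiv0$, that is, $U(t)^{-1}=V(t)^\star$ for all $t$ and $\omega$.

\medskip
\noindent\emph{Step 3: the flow.} Define
$$
\mathcal Y(s,t):=U(t)U(s)^{-1}=U(t)V(s)^\star.
$$
Properties (i) and (iii) of Definition \ref{D11} are evident. Property (ii) follows from Remark \ref{R12} with $\xi=V(s)^\star x$, and uniqueness. Moreover, $\|\mathcal Y(s,t)\|\le\|U(t)\|\,\|V(s)\|$ and
$$
\|\mathcal Y(s,t)-\mathcal Y(u,v)\|\le\|U(t)-U(v)\|\,\|V(s)\|+\|U(v)\|\,\|V(s)-V(u)\|.
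$$
This gives the H\"older continuity of $\mathcal Y$. Together with the Schwarz inequality and \eqref{E27} for $U$ and $V$, it also gives \eqref{E23} and \eqref{E24}. Finally, $\mathcal Y(s,t)$ is invertible and $(\mathcal Y(s,t)^{-1})^\star=V(t)V(s)^{-1}$, which is the flow of \eqref{E25} by the same argument. \hfill$\square$

\subsection{Proof of Theorem \ref{T23}}\label{S22}
Let $H_0:=L^2(\R/2\pi\mathbb Z)$, and let $R(t)v:=v(\cdot+t)$ be the translation group on $H_0$. On $H:=H_0\times H_0$ define
$$
S(t)(u,v):=(u,R(t)v),\qquad B(u,v):=(0,u).
$$
Then $S$ is a $C_0$-group of isometries, and $\|B\|=1$. The equation is the system
$$
\d u=0,\qquad \d v=\partial_\xi v\,\d t+u\,\d W,
$$
and its solution starting at time $0$ from $x=(u,0)$ is
$$
X^x_0(t)=\Big(u,\int_0^tR(t-r)u\,\d W(r)\Big).
$$
For $n\ge1$, put $u_n(\xi):=\pi^{-1/2}\cos n\xi$, $x_n:=(u_n,0)$ and $y_n:=(0,u_n)$. These are unit vectors, and $\langle R(t)u_n,u_n\rangle_{H_0}=\cos nt$. Therefore
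$$
\langle X^{x_n}_0(2\pi),y_n\rangle_H=\int_0^{2\pi}\cos(nr)\,\d W(r)=:\zeta_n.
$$
The functions $\cos nr$ are orthogonal on $[0,2\pi]$, so the $\zeta_n$ are independent $\mathcal N(0,\pi)$ random variables. If a flow $\mathcal X$ existed, then by property (ii) we would have, almost surely,
$$
\|\mathcal X(0,2\pi)\|\ge\sup_n|\langle\mathcal X(0,2\pi)x_n,y_n\rangle_H|=\sup_n|\zeta_n|=+\infty.
$$
This is impossible. \hfill$\square$

\begin{remark}
The step that fails in \cite{GP} is formula (2.12). It claims that the evolution operators obtained from the Doss--Sussmann transformation, with $A$ replaced by its Yosida approximations, converge strongly to bounded operators. In our example $B^2=0$, and the auxiliary flow is $\mathcal Y(0,t)=I+W(t)B$. It is H\"older continuous in norm, but it does not preserve $D(A)$. The domain of $\mathcal Y(0,t)^{-1}A\mathcal Y(0,t)$ is $\{(u,v)\colon v+W(t)u\in H^1\}$, which changes with $W(t)$. The claimed limit would produce the bounded operator that we have just excluded.
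\end{remark}

\begin{remark}
In Theorem \ref{T24}, analyticity cannot be replaced by compactness of the semigroup. Let $P$ act on both components of $H$ by multiplying $\cos n\xi$ and $\sin n\xi$ by $(8\pi)^{-1}\log\log(n+3)$, $n\ge0$. It commutes with $S$ and $B$, and $\e^{-tP}S(t)$ is compact for $t>0$. For this semigroup the solution is $\e^{-tP}X^x_0(t)$, so $\zeta_n$ is replaced by $(\log(n+3))^{-1/4}\zeta_n$. This sequence is still unbounded, because $\limsup_n\zeta_n/\sqrt{\log n}=\sqrt{2\pi}$ almost surely.
\end{remark}

\subsection{Proof of Theorem \ref{T24}}\label{S23}
An analytic semigroup is continuously differentiable on $(0,+\infty)$ in the operator norm, with derivative $AS(t)$, and $\|AS(t)\|\le C/t$ for $0<t\le1$; see \cite[Sections 2.4 and 2.5]{Pazy}. Replacing $A$ by $A-\mu I$ only multiplies solutions by $\e^{-\mu(t-s)}$. We may therefore assume that $\|S(t)\|+t\|AS(t)\|\le C\e^{-t}$ for all $t>0$. Then
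\begin{equation}\label{E28}
S(t)=-\int_t^{+\infty}AS(\tau)\d\tau,\qquad t>0.
\end{equation}

\noindent\emph{Step 1: lifting the semigroup.} We repeat Lemma \ref{L25} with a larger alphabet. Let $(\Gamma,\nu)$ be the disjoint union of $\{1,2,\ldots\}$ with the counting measure and $(0,+\infty)$ with the Lebesgue measure. Letters of the two kinds are denoted by $k$ and $\tau$. For $\varepsilon>0$ put
$$
b_k:=\varepsilon^{-1}\|B_k\|^{1/2},\qquad D_k:=b_k^{-1}B_k,\qquad D_\tau:=-\varepsilon\tau^{5/8}AS(\tau),
$$
with $D_k:=0$ if $B_k=0$. We have $\|D_k\|^2=\varepsilon^2\|B_k\|$ and $\|D_\tau\|^2\le C\varepsilon^2\tau^{-3/4}\e^{-2\tau}$. Fix $\varepsilon$ so small that $\int_\Gamma\|D_\lambda\|^2\nu(\d\lambda)\le1/2$.

Let $\Theta$ be the disjoint union of the spaces $(\Gamma^n,\nu^{\otimes n})$, $n\ge0$, the empty word having mass one. Let $K:=L^2(\Theta)$, let $f_0$ be the indicator of the empty word, and define the Bochner integral
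$$
Jf:=\int_\Theta f(\alpha)D^\alpha\,\d\alpha.
$$
As before, $\|J\|\le\sqrt2$ and $Jf_0=I$. For $g\in L^2(\Gamma)$, define an operator $\ell(g)$ on $K$ by $(\ell(g)f)(\lambda\alpha):=g(\lambda)f(\alpha)$ and $(\ell(g)f)(\emptyset):=0$. It is linear in $g$, and by the Fubini theorem
$$
\|\ell(g)\|=|g|_{L^2(\Gamma)},\qquad J(\ell(g)f)=\Big(\int_\Gamma g(\lambda)D_\lambda\,\nu(\d\lambda)\Big)Jf.
$$
Put $L_k:=b_k\ell(\chi_{\{k\}})$. For $t>0$ put $\hat S(t):=\ell(g_t)$, where $g_t(\tau):=\varepsilon^{-1}\tau^{-5/8}\chi_{(t,+\infty)}(\tau)$ and $g_t(k):=0$. For $t\le0$ put $\hat S(t):=0$. Then $\sum_k\|L_k\|^2<+\infty$ and, by \eqref{E28},
\begin{equation}\label{E29}
J(L_kf)=B_kJf,\qquad J(\hat S(t)f)=S(t)Jf,\quad t>0.
\end{equation}
For $t,h>0$, direct integration gives
$$
\|\hat S(t)\|^2=4\varepsilon^{-2}t^{-1/4},\qquad \|\hat S(t+h)-\hat S(t)\|^2=4\varepsilon^{-2}\big(t^{-1/4}-(t+h)^{-1/4}\big).
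$$
Hence, by scaling,
\begin{equation}\label{E210}
\int_\R\|\hat S(t+h)-\hat S(t)\|^4\d t=16\varepsilon^{-4}h^{1/2}\Big(2+\int_0^{+\infty}\big(t^{-1/4}-(t+1)^{-1/4}\big)^2\d t\Big)=Ch^{1/2}.
\end{equation}

\noindent\emph{Step 2: the equation in $K$.} Fix $T>0$ and $q>16$. For $\beta>0$, let $\Psi$ be the Banach space of predictable $K$-valued processes on $[0,T]$ with finite norm
$$
\tn{\psi}:=\Big(\int_0^T\e^{-4\beta t}\|\psi(t)\|_{L^q}^4\d t\Big)^{1/4}.
$$
For $\psi\in\Psi$ set
$$
\mathcal I\psi(t):=\sum_{k\ge1}\int_0^t\hat S(t-r)L_k\psi(r)\d W_k(r).
$$
By (b), the Schwarz inequality and \eqref{E210}, these integrals exist for every $t$, and
\begin{equation}\label{E211}
\|\mathcal I\psi(t)-\mathcal I\psi(v)\|_{L^q}\le C_\beta|t-v|^{1/8}\tn{\psi},\qquad t,v\in[0,T].
\end{equation}
In particular, $\mathcal I\psi$ has a continuous adapted version. Again by (b),
$$
\e^{-2\beta t}\|\mathcal I\psi(t)\|_{L^q}^2\le C\int_0^t\e^{-2\beta(t-r)}(t-r)^{-1/4}\,\e^{-2\beta r}\|\psi(r)\|_{L^q}^2\d r,
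$$
with $C$ independent of $\beta$. Young's convolution inequality yields $\tn{\mathcal I\psi}^2\le C\beta^{-3/4}\tn{\psi}^2$. Fix $\beta$ so large that $\mathcal I$ has norm at most $1/2$ on $\Psi$.

For $s\in[0,T]$ let $a_s(t):=\hat S(t-s)f_0$. Then $a_s\in\Psi$, and $\tn{a_s-a_u}\le C|s-u|^{1/8}$ by \eqref{E210}. Define
$$
F_s:=\sum_{n\ge0}\mathcal I^na_s,\qquad N(s,t):=\mathcal IF_s(t).
$$
Thus $F_s=a_s+N(s,\cdot)$ in $\Psi$, and $F_s$ vanishes on $[0,s]$. Moreover, $\tn{F_s}\le C$ and $\tn{F_s-F_u}\le C|s-u|^{1/8}$. Applying \eqref{E211} to $F_s$ and to $F_s-F_u$, and using $\mathcal I\psi(0)=0$, we obtain
$$
\|N(s,t)-N(u,v)\|_{L^q}\le C\left(|s-u|+|t-v|\right)^{1/8}\qquad\text{on }[0,T]^2.
$$
The terms $\mathcal I^na_s$ do not depend on $T$, $q$ or $\beta$. Hence, by (c), $N$ has a continuous version on $[0,+\infty)^2$, whose supremum over any bounded set has moments of all orders.

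\medskip
\noindent\emph{Step 3: the flow.} Define
$$
\mathcal X(s,t):=S(t-s)+JN(s,t),\qquad (s,t)\in\Delta.
$$
Property (i) and the stated continuity and moment bounds follow from Step 2. By \eqref{E29}, $JF_s(r)=\mathcal X(s,r)$ for almost all $(r,\omega)$ with $r>s$. Applying $f\mapsto(Jf)x$ to the definition of $N(s,t)$ therefore gives
$$
\mathcal X(s,t)x=S(t-s)x+\sum_{k\ge1}\int_s^tS(t-r)B_k\mathcal X(s,r)x\,\d W_k(r).
$$
By uniqueness, this proves (ii).

Next fix $s\le t$ and $x$. By Remark \ref{R12}, the process $\mathcal X(t,r)\mathcal X(s,t)x$, $r\ge t$, is a mild solution with value $\mathcal X(s,t)x$ at time $t$. So is $\mathcal X(s,r)x$, and hence the two coincide almost surely. Outside one null set they coincide for all rational $s\le t\le r$ and all $x$ in a countable dense set. Since $\mathcal X$ is strongly continuous and locally bounded on $\Delta$, they then coincide for all $s\le t\le r$ and all $x$. Redefining $\mathcal X(s,t):=S(t-s)$ on the null set gives (iii). \hfill$\square$

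\begin{example}
Let $A$ be the Dirichlet Laplacian on $H=L^2(\mathcal O)$, where $\mathcal O\subset\R^d$ is any open set and $d$ is arbitrary. Theorem \ref{T24} provides a stochastic flow for every sequence $(B_k)$ with summable norms. For instance, $B_k$ may be multiplication by a measurable function $h_k$, with $\sum_k\|h_k\|_\infty<+\infty$. For $\mathcal O=\R^d$ the semigroup is not compact, so the Schatten class criterion of \cite[Section 5]{GP} does not apply.
\end{example}

\begin{thebibliography}{99}
\bibitem{AGH} E. Abi Jaber, L.-A. G\'erard and Y. Huang, \emph{Path-dependent processes from signatures}, arXiv:2407.04956.
\bibitem{BG} I. Bailleul and M. Gubinelli, \emph{Unbounded rough drivers}, arXiv:1501.02074.
\bibitem{CL} I. Chevyrev and T. Lyons, \emph{Characteristic functions of measures on geometric rough paths}, Ann. Probab. \textbf{44} (2016), 4049--4082.
\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.
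\bibitem{Flandoli} F. Flandoli, \emph{Regularity Theory and Stochastic Flows for Parabolic SPDEs}, Gordon and Breach, 1995.
\bibitem{GP} B. Goldys and S. Peszat, \emph{On linear stochastic flows}, arXiv:2105.04140, May 2021.
\bibitem{Kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{Lyons} T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.
\bibitem{MZZ} S.-E. A. Mohammed, T. Zhang and H. Zhao, \emph{The stable manifold theorem for semilinear stochastic evolution equations and stochastic partial differential equations I: The stochastic semiflow}, arXiv:math/0503320.
\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.
\bibitem{Popescu} G. Popescu, \emph{Von Neumann inequality for $(B(\mathcal H)^n)_1$}, Math. Scand. \textbf{68} (1991), 292--304.
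\bibitem{Skorokhod} A. V. Skorokhod, \emph{Random Linear Operators}, Reidel, 1984.
\end{thebibliography}
\end{document}
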